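\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Lm}{\mathcal{L}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\chr}[2]{\big\{{}^{#1}{}_{#2}\big\}}

\begin{document}

\title{Removable and irremovable effects of the matter Lagrangian degeneracy\\ in $f(Q,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The field equations of $f(Q,T)$ gravity depend on the Lagrangian assigned to a perfect fluid. We determine when a change of this Lagrangian can be undone by a change of the function $f$ and of the density variable, for one barotropic fluid and under explicit nondegeneracy conditions. We treat five prescriptions: the conventional $\Lm=p$ and $\Lm=-\rho$, those given by the Schutz and Brown actions, and that of Haghani, Harko and Shahidi. The answer is governed by an invariant $\cJ$ that does not depend on $f$. It is negative for the first prescription, positive for the second and zero for the other three. If $f_{QT}=0$, all five describe the same theories. If $f_{QT}\neq0$, they fall into exactly three classes, labeled by the sign of $\cJ$. This classification holds for every metric and connection, and also in $f(R,T)$ gravity. We then prove that the expansion history and the tensor modes cannot separate the classes, while linear scalar perturbations do separate them when $f_Q$ evolves. Finally, for two of the three models previously fitted to cosmic clocks with both Lagrangians, we show that the two fits concern the same family of expansion histories.
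\end{abstract}

\maketitle

\section{Introduction}

General Relativity with a cosmological constant and cold dark matter accounts for most cosmological observations, but it leaves open the origin of the accelerated expansion and the disagreement between determinations of the Hubble constant \cite{planck,riess}. These problems have motivated many modifications of gravity. One family starts from the symmetric teleparallel formulation, in which the connection has neither curvature nor torsion and the Lagrangian is the non-metricity scalar $Q$ \cite{nester,coincident}. Its nonlinear extension is $f(Q)$ gravity \cite{coincident,fQcosmo}. Allowing the Lagrangian to depend also on the trace $T$ of the stress-energy tensor, as in $f(R,T)$ gravity \cite{harko}, gives $f(Q,T)$ gravity \cite{xu}.

With such couplings, fluid Lagrangians that are equivalent in General Relativity lead to different equations \cite{bertolami,carvalho}. N\'ajera and Ar\'aoz Alvarado \cite{najera} studied this degeneracy in $f(Q,T)$ gravity. They showed that, for a given $f$, the choices $\Lm=p$ and $\Lm=-\rho$ give different Friedmann equations and density evolution. They also obtained different confidence regions for three models, and proposed that both choices be studied in order to learn which one is preferred. A later comparison can be found in \cite{later}.

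The equations of \cite{najera} neglect the second metric variation of $\Lm$, as is conventional, and much recent work concerns this term \cite{hhs,akarsu,boehmer,jayawiguna,ky}. Haghani, Harko and Shahidi (HHS) \cite{hhs} proposed a variation of $T_{\mu\nu}$ that is the same for both Lagrangians. B\"ohmer and Al-Nasrallah \cite{boehmer} derived the $f(R,T)$ equations from the complete fluid actions of Schutz \cite{schutz} and Brown \cite{brown}, and found two further expressions. The variation of $T$ obtained by Ky \cite{ky} agrees with the one given by Brown's action. For $f(R,\Lm)$ couplings, the Schutz and Brown formulations were shown to be inequivalent at fixed $f$ \cite{jensko}. There are thus at least five versions of the field equations.

However, $f$ is not known in advance, and the density of the dominant cosmic fluid is inferred from its gravitational effects. A difference between two versions is then testable only if it survives a change of $f$ and of the density variable. For separable functions, it is known that the trace term amounts to a redefinition of the matter sector \cite{shabani,fisher,akarsu,boehmer}, and Ref.~\cite{boehmer} relates the conventional equations to the variational ones in a special case with a linear equation of state. Fisher and Carlson \cite{fisher} pointed out that the new physics lies in the mixed terms. To our knowledge, it has not been decided whether the five versions describe different families of theories when these terms are present.

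In this paper we settle that question. For nonseparable $f$, the Schutz, Brown and HHS versions turn out to be one family written in three sets of variables. The two conventional versions differ from this family and from each other, whatever function $f$ is used in the comparison. We also identify the cosmological observables that can detect the difference.

The paper is organized as follows. Sections~\ref{sec:fluid}--\ref{sec:gauge} set up the fluid, the field equations and the coincident gauge. In Sec.~\ref{sec:exact} we classify the full field equations (Result~1). In Sec.~\ref{sec:friedmann} we treat the background and the tensor modes (Result~2), and in Sec.~\ref{sec:pert} the scalar perturbations (Result~3). In Sec.~\ref{sec:models} we apply the results to the models of \cite{najera} and to a nonseparable one. Section~\ref{sec:conclusions} contains our conclusions.

\section{The stress-energy tensor of a perfect fluid and its variation}
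\label{sec:fluid}

We use the signature $(-,+,+,+)$ and take all functions to be smooth. Matter is a single barotropic fluid,
\begin{equation}
T_{\mu\nu}=h\,u_\mu u_\nu+p\,g_{\mu\nu},\qquad h\equiv\rho+p>0,
\end{equation}
with $p=p(\rho)$ and $0\le c_s^2<1/3$, where $c_s^2=dp/d\rho$. The trace $T=3p-\rho$ is then a decreasing function of $\rho$, and either one can be used as the matter variable.

The matter Lagrangian enters the field equations through $\delta T/\delta g^{\mu\nu}=T_{\mu\nu}+\Theta_{\mu\nu}$, where $\Theta_{\mu\nu}=g^{\alpha\beta}\delta T_{\alpha\beta}/\delta g^{\mu\nu}$. We consider the following prescriptions for this tensor.
\begin{enumerate}
\item The conventional expression is $\Theta_{\mu\nu}=\Lm g_{\mu\nu}-2T_{\mu\nu}$, with either $\Lm=p$ or $\Lm=-\rho$ \cite{xu,najera}.
\item In the Schutz action, a variation of the metric gives $\delta p=-\frac12hu_\mu u_\nu\delta g^{\mu\nu}$, and $\delta T=(3-c_s^{-2})\delta p$ \cite{schutz,boehmer}. This prescription requires $c_s^2>0$.
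\item In the Brown action it gives $\delta\rho=\frac12h(u_\mu u_\nu+g_{\mu\nu})\delta g^{\mu\nu}$, and $\delta T=(3c_s^2-1)\delta\rho$ \cite{brown,boehmer}.
\item The HHS expression is $\Theta_{\mu\nu}=-3hu_\mu u_\nu-\frac12(\rho+3p)g_{\mu\nu}$, see Eq.~(39) of \cite{hhs}.
\end{enumerate}
All five have the form
\begin{equation}
\label{eq:prescription}
T_{\mu\nu}+\Theta_{\mu\nu}=-\tfrac12\kappa h\,(u_\mu u_\nu+\theta g_{\mu\nu}),
\end{equation}
where $\theta$ is a constant and $\kappa(\rho)\neq0$. Their values are given in Table~\ref{tab:prescriptions}.

\begin{table}[b]
\caption{\label{tab:prescriptions}The five prescriptions in the form of Eq.~(\ref{eq:prescription}). The last column is computed from Eq.~(\ref{eq:J}).}
\begin{ruledtabular}
\begin{tabular}{lccc}
Prescription & $\theta$ & $\kappa$ & $\cJ/h$\\ \hline
$\Lm=p$ & $0$ & $2$ & $-(1-c_s^2)/(1-3c_s^2)$\\
$\Lm=-\rho$ & $1$ & $2$ & $(1+3c_s^2)/(1-3c_s^2)$\\
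Schutz & $0$ & $3-c_s^{-2}$ & $0$\\
Brown & $1$ & $1-3c_s^2$ & $0$\\
HHS & $1/4$ & $4$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{General $f(Q,T)$ gravity}
\label{sec:general}

We follow the conventions of \cite{xu,najera}. The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\,\left[F(Q,T)+\Lm\right],\qquad F\equiv\frac{f}{16\pi}.
\end{equation}
The connection $\nabla$ is flat and torsion free. Its non-metricity $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$ has the traces $Q_\alpha=g^{\mu\nu}Q_{\alpha\mu\nu}$ and $\tilde Q_\alpha=g^{\mu\nu}Q_{\nu\alpha\mu}$. With $V^\alpha=Q^\alpha-\tilde Q^\alpha$, the deformation tensor and the superpotential are
\begin{align}
L^\alpha{}_{\mu\nu}&=-\tfrac12g^{\alpha\beta}(Q_{\nu\mu\beta}+Q_{\mu\beta\nu}-Q_{\beta\mu\nu}),\\
P^\alpha{}_{\mu\nu}&=-\tfrac12L^\alpha{}_{\mu\nu}+\tfrac14V^\alpha g_{\mu\nu}-\tfrac14\delta^\alpha_{(\mu}Q_{\nu)},
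\end{align}
and $Q=-Q_{\alpha\mu\nu}P^{\alpha\mu\nu}$. We define
\begin{equation}
\label{eq:M}
M\equiv-2F_Q,
\end{equation}
which equals $1/(8\pi G)$ in General Relativity. The metric field equations \cite{xu}, divided by $8\pi$, are
\begin{align}
&\frac{2}{\sqrt{-g}}\nabla_\alpha\left(M\sqrt{-g}P^{\alpha\mu}{}_\nu\right)+MP^{\mu\alpha\beta}Q_{\nu\alpha\beta}\nonumber\\
&\qquad=T^\mu{}_\nu+F\delta^\mu_\nu-2F_T(T^\mu{}_\nu+\Theta^\mu{}_\nu).
\end{align}
For $f=-Q/G$ these are Einstein's equations, which identifies the terms on the left without derivatives of $M$ (see also \cite{loo}). Using Eq.~(\ref{eq:prescription}) on the right, we get
\begin{equation}
\label{eq:field}
M\left(G^\mu{}_\nu-\tfrac12Q\delta^\mu_\nu\right)+X^\mu{}_\nu=\cW u^\mu u_\nu+\cP\delta^\mu_\nu .
\end{equation}
Here $G^\mu{}_\nu$ is the Einstein tensor of the metric, $X^\mu{}_\nu=2P^{\alpha\mu}{}_\nu\partial_\alpha M$, and the effective enthalpy and pressure are
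\begin{equation}
\label{eq:WP}
\cW=h(1+\kappa F_T),\qquad \cP=p+F+\theta\kappa hF_T .
\end{equation}
The effective energy density is $\cE=\cW-\cP$. Since the fluid does not depend on the connection, the hypermomentum vanishes and the connection equations are
\begin{equation}
\label{eq:connection}
\nabla_\mu\nabla_\nu\left(\sqrt{-g}\,MP^{\mu\nu}{}_\alpha\right)=0 .
\end{equation}
Equations~(\ref{eq:field}) and (\ref{eq:connection}) define the theory. The energy and Euler equations of the fluid follow from the divergence of Eq.~(\ref{eq:field}).

By a \emph{model} we mean a prescription, an equation of state and a function $f$. A model enters the field equations only through the three functions $M$, $\cW$ and $\cP$ of $(Q,\rho)$. We work where $M>0$ and $\cW>0$. A subscript $\rho$ denotes a derivative at fixed $Q$.

We mark the quantities of a second model with hats. We call it an \emph{exact twin} of the first if there is a change of variable $\hat\rho=\hat\rho(Q,\rho)$, with $\partial_\rho\hat\rho\neq0$, such that
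\begin{equation}
\label{eq:twin}
(\hat M,\hat\cW,\hat\cP)=(M,\cW,\cP).
\end{equation}
Exact twins have the same solutions for the metric, the connection and the four-velocity, with no assumption of symmetry or gauge.

\section{Coincident gauge}
\label{sec:gauge}

For the cosmological applications we use coordinates in which the connection vanishes. The deformation tensor is then minus the Christoffel symbol. With $\ell=\ln\sqrt{-g}$,
\begin{align}
2P^\alpha{}_{\mu\nu}&=\chr{\alpha}{\mu\nu}+\tfrac12V^\alpha g_{\mu\nu}-\delta^\alpha_{(\mu}\partial_{\nu)}\ell,\label{eq:Pcoincident}\\
V^\alpha&=2g^{\alpha\beta}\partial_\beta\ell+\partial_\beta g^{\alpha\beta}.
\end{align}
Let $\fg^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$. Raising an index in Eq.~(\ref{eq:Pcoincident}) and symmetrizing gives
\begin{equation}
4\sqrt{-g}\,P^{(\mu\nu)}{}_\alpha=\delta_\alpha^{(\mu}\partial_\beta\fg^{\nu)\beta}-\partial_\alpha\fg^{\mu\nu},
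\end{equation}
so that Eq.~(\ref{eq:connection}) becomes
\begin{equation}
\label{eq:connection2}
\partial_\nu\left(\partial_\mu\fg^{\mu\nu}\,\partial_\alpha M-\partial_\alpha\fg^{\mu\nu}\,\partial_\mu M\right)=0 .
\end{equation}

\section{Effects of the matter Lagrangian degeneracy in the field equations}
\label{sec:exact}

\subsection{An invariant of the prescription}

Let us introduce a new matter variable $x$ and a function $\cJ$ of the density by
\begin{align}
dx&=\frac{dT}{\kappa h},\label{eq:x}\\
\cJ&\equiv\frac{d(p-\theta h)}{dx}-h=h\left[\kappa\,\frac{\theta-(1-\theta)c_s^2}{1-3c_s^2}-1\right].\label{eq:J}
\end{align}
Neither depends on $f$. As Table~\ref{tab:prescriptions} shows, $\cJ$ is negative for $\Lm=p$, positive for $\Lm=-\rho$ and zero in the other three cases, for every admissible equation of state.

Consider now the combination
\begin{equation}
\label{eq:K}
\cK\equiv\cP-\theta\cW=p-\theta h+F .
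\end{equation}
We have $d(p-\theta h)=(\cJ+h)dx$ by Eq.~(\ref{eq:J}), and $F_TdT=(\cW-h)dx$ by Eq.~(\ref{eq:WP}). Therefore, on the $(Q,\rho)$ plane,
\begin{equation}
\label{eq:firstlaw}
d\cK=-\tfrac12M\,dQ+(\cW+\cJ)\,dx .
\end{equation}
Choosing $f$ is thus the same as choosing a function $\cK(Q,x)$, from which
\begin{equation}
\label{eq:generate}
M=-2\cK_Q,\quad \cW=\cK_x-\cJ,\quad \cP=\cK+\theta\cW .
\end{equation}

Since $\cJ$ depends only on $x$, the exterior derivative of Eq.~(\ref{eq:firstlaw}) is $dM\wedge dQ=2\,d\cW\wedge dx$. If we instead take the exterior product of Eq.~(\ref{eq:firstlaw}) with $d\cW$, the term with $\theta$ drops out. Combining the two relations, we find
\begin{equation}
\label{eq:invariant}
d\cW\wedge(2\,d\cP+M\,dQ)=(\cW+\cJ)\,dM\wedge dQ .
\end{equation}
Apart from $\cJ$, this identity contains only $Q$ and the three functions that exact twins have in common. Moreover, $dM\wedge dQ=-2F_{QT}\,dT\wedge dQ$. Subtracting the identities for two exact twins gives
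\begin{equation}
\label{eq:obstruction}
f_{QT}\,(\cJ-\hat\cJ)=0 .
\end{equation}
Hence, if $f_{QT}\neq0$ at even one point, there is no exact twin in a prescription with a different sign of $\cJ$.

\subsection{Construction of the exact twins}
\label{sec:construction}

We now show that this is the only obstruction. Fix the second prescription and its equation of state, and assume
\begin{equation}
\label{eq:nondeg}
\partial_\rho(\cP-\hat\theta\,\cW)\neq0 .
\end{equation}
For $\hat\theta=0$, $1$ and $1/4$, this says that the effective pressure, energy density and trace, respectively, vary with $\rho$. By Eq.~(\ref{eq:firstlaw}) for the second model, the condition is necessary whenever $\hat\cJ\geq0$.

Suppose that a function $\hat x(Q,\rho)$ satisfies
\begin{equation}
\label{eq:match}
d(\cP-\hat\theta\,\cW)=-\tfrac12M\,dQ+\left[\cW+\hat\cJ(\hat x)\right]d\hat x .
\end{equation}
Then $\partial_\rho\hat x\neq0$ by Eq.~(\ref{eq:nondeg}). Thus $(Q,\hat x)$, or equivalently $(Q,\hat T)$, are coordinates on any domain whose sections at fixed $Q$ are intervals. In these coordinates we define
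\begin{equation}
\label{eq:Fhat}
\hat F(Q,\hat T)=\cP-\hat\theta\,\cW-\hat p+\hat\theta\hat h ,
\end{equation}
so that $\hat\cK=\cP-\hat\theta\,\cW$. Comparing Eq.~(\ref{eq:match}) with Eq.~(\ref{eq:generate}) for the second model gives $\hat M=M$ and $\hat\cW=\cW$, and then $\hat\cP=\cP$. It only remains to solve Eq.~(\ref{eq:match}).

We do so first for a linear equation of state $\hat p=\hat w\hat\rho$. In this case $\hat x$ is a nonzero multiple of $\ln\hat\rho$ and takes all real values, while $\hat\cJ$ is a constant multiple of $\hat\rho$.

\subsubsection{The Schutz, Brown and HHS prescriptions}

If $\cJ=\hat\cJ=0$, subtracting Eq.~(\ref{eq:firstlaw}) from Eq.~(\ref{eq:match}) leaves $(\theta-\hat\theta)d\cW=\cW(d\hat x-dx)$. For any $f$, the solution is
\begin{equation}
\label{eq:dictionary}
\hat x=x+(\theta-\hat\theta)\ln\cW+\text{const}.
\end{equation}

For the Schutz prescription $x=\ln\mu$, with $\mu$ the chemical potential, and for the Brown prescription $x=-\ln n$, with $n$ the number density. Between these two, Eq.~(\ref{eq:dictionary}) reads $\hat n=\cW/\mu=\partial\cP/\partial\mu$. This is the Legendre transformation that relates the two actions under minimal coupling \cite{brown}, now applied to the whole Lagrangian at fixed $Q$. Equation~(\ref{eq:dictionary}) shows that the HHS prescription belongs to the same family.

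\subsubsection{Separable functions}

If $F=F_1(Q)+F_2(T)$, then $\cW$ and $N=\partial_\rho(\cP-\hat\theta\,\cW)$ depend only on $\rho$, and $\partial_Q\cP=-M/2$. With $\hat x=\hat x(\rho)$, Eq.~(\ref{eq:match}) reduces to
\begin{equation}
\label{eq:ode}
\frac{d\hat x}{ds}=\frac{N(s)}{\cW(s)+\hat\cJ(\hat x)},
\end{equation}
where $s=\rho$.

For any $N(s)$ and $\cW(s)>0$, this equation has a solution on any compact interval. Indeed, as long as $\hat\cJ>-\cW/2$ we have $|d\hat x/ds|\le2|N|/\cW$. The ratio of $\hat\rho$ to its initial value is then bounded above and below by positive constants that do not depend on that value. If $\hat\cJ\geq0$, every initial value therefore gives a solution on the whole interval. If $\hat\cJ<0$, a sufficiently small initial $\hat\rho$ keeps $|\hat\cJ|<\cW/2$ throughout, with the same conclusion.

Together with Eq.~(\ref{eq:obstruction}), these constructions prove our first result.

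\medskip
\noindent\textbf{Result 1.} \emph{Consider a model on a compact rectangle of the $(Q,\rho)$ plane, and a different prescription of Table~\ref{tab:prescriptions} for which Eq.~(\ref{eq:nondeg}) holds. The model has an exact twin in that prescription if and only if $f_{QT}\equiv0$ or both prescriptions have $\cJ=0$. In these cases the twin can be given any admissible linear equation of state. In all other cases no admissible equation of state gives a twin.}
\medskip

For a nonlinear $\hat p(\hat\rho)$, the same constructions work locally around any initial value with $\cW+\hat\cJ\neq0$.

Result~1 also holds in $f(R,T)$ gravity. With $Q$ replaced by $-R$, so that $M=2F_R$, its field equations \cite{harko} are
\begin{equation}
(R_{\mu\nu}+g_{\mu\nu}\Box-\mathcal D_\mu\mathcal D_\nu)M=\cW u_\mu u_\nu+\cP g_{\mu\nu},
\end{equation}
where $\mathcal D$ is the Levi-Civita derivative. They involve the model only through the same three functions, and this section used nothing else.

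\section{Effects of the matter Lagrangian degeneracy in the generalized Friedmann equations}
\label{sec:friedmann}

Two models that are not exact twins may still share some solutions, so we must ask which observables distinguish them. Take the coincident gauge with $ds^2=-dt^2+a^2\delta_{ij}dx^idx^j$, for which $Q=6H^2$ and $H=\dot a/a$. Equation~(\ref{eq:connection2}) holds identically, and Eq.~(\ref{eq:field}) gives
\begin{equation}
\label{eq:friedmann}
C\equiv\cE-MQ=0,\qquad \cW=-2\,\frac{d}{dt}(MH).
\end{equation}
These equations imply $\dot\cE+3H\cW=\frac12M\dot Q$. Since $\cE=\rho-F+(1-\theta)\kappa hF_T$, the density evolves according to
\begin{equation}
\label{eq:density}
\cE_\rho\,\dot\rho=-3H\cW-(1-\theta)\kappa hF_{QT}\dot Q .
\end{equation}
For the conventional prescriptions this reproduces the density equations of \cite{najera}, except for the last term. That term is needed for $\Lm=p$ when $f_{QT}\neq0$, and it vanishes for the models fitted there.

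For a transverse and traceless perturbation $g_{ij}=a^2(\delta_{ij}+\gamma_{ij})$ with wavenumber $k$, Eq.~(\ref{eq:Pcoincident}) gives $\delta X^i{}_j=\frac12\dot M\dot\gamma_{ij}$. As in $f(Q)$ gravity \cite{fQcosmo}, we get
\begin{equation}
\label{eq:tensor}
\ddot\gamma_{ij}+\Big(3H+\frac{\dot M}{M}\Big)\dot\gamma_{ij}+\frac{k^2}{a^2}\gamma_{ij}=0 .
\end{equation}

Equations~(\ref{eq:friedmann}) and (\ref{eq:tensor}) involve $M$, $\cW$ and $\cP$ only along one curve of the $(Q,\rho)$ plane. This is the freedom used in cosmological reconstruction \cite{pal}, and it allows us to evade Eq.~(\ref{eq:obstruction}).

Let $H\dot H\neq0$ on a compact time interval, so that $Q$ parametrizes the solution. Denote by $\bar M(Q)$, $\bar\cW(Q)$ and $\bar K(Q)$ the values of $M$, $\cW$ and $\cP-\hat\theta\,\cW$ along it. Let $\bar x(Q)$ solve Eq.~(\ref{eq:ode}) with $s=Q$ and $N=d\bar K/dQ+\bar M/2$, and define the second model by
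\begin{equation}
\label{eq:backgroundtwin}
\hat\cK(Q,\hat x)=\bar K+\left[\bar\cW+\hat\cJ(\bar x)\right](\hat x-\bar x).
\end{equation}
On the curve $\hat x=\bar x(Q)$ we have $\hat\cK_Q=d\bar K/dQ-N=-\bar M/2$ and $\hat\cK_{\hat x}=\bar\cW+\hat\cJ$. By Eq.~(\ref{eq:generate}), the equalities (\ref{eq:twin}) hold on this curve. We have proved the following.

\medskip
\noindent\textbf{Result 2.} \emph{Consider a flat FLRW solution of any model, with $H\dot H\neq0$ on a compact time interval. Every prescription, with any admissible linear equation of state, contains a model with the same scale factor and the same tensor modes on that interval.}
\medskip

Thus, when $f$ is left free, measurements of the expansion rate, of distances and of gravitational wave propagation cannot select the matter Lagrangian.

\section{Effects of the matter Lagrangian degeneracy in the scalar perturbations}
\label{sec:pert}

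Scalar perturbations can leave the background curve, so they may be sensitive to $\cJ$. To prove that they are, we need to show that they do leave it, and that the observables fix the quantities in Eq.~(\ref{eq:invariant}). Perturbations in the coincident gauge were studied in \cite{fQcosmo,fajardo}. We derive them here in a form that is valid for all the prescriptions, with no quasistatic approximation.

We call a flat FLRW solution on a compact time interval \emph{regular} if $H$, $\dot H$, $\dot M$ and $C_\rho$ do not vanish on it.

\subsection{Perturbation equations}

Since the coordinates have been used to remove the connection, we keep all four scalar perturbations of the metric,
\begin{align}
ds^2={}&-(1+2A)dt^2+2\partial_iB\,dt\,dx^i\nonumber\\
&+a^2\left[(1-2\psi)\delta_{ij}+2\partial_i\partial_jE\right]dx^idx^j ,
\end{align}
and we write $u_i=\partial_iv$. For a Fourier mode with $k\neq0$, we set
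\begin{equation}
\label{eq:defs}
\begin{aligned}
q&=k/a,&e&=-k^2E,\\
\sigma&=a^2\dot E-B,\qquad&\chi&=\dot\psi+HA .
\end{aligned}
\end{equation}
The Bardeen potentials and the velocity potential in the Newtonian gauge are
\begin{equation}
\label{eq:observables}
\Psi=A-\dot\sigma,\quad\Phi=\psi+H\sigma,\quad v_N=v+\sigma .
\end{equation}
The perturbed Einstein tensor has the standard form
\begin{align}
\delta G^0{}_0&=6H\chi+2q^2\Phi,\qquad \delta G^0{}_i=-2\partial_i\chi,\nonumber\\
\delta G^i{}_j&=\left[2\dot\chi+6H\chi+2\dot HA-q^2(\Psi-\Phi)\right]\delta^i_j\nonumber\\
&\quad-a^{-2}\partial_i\partial_j(\Psi-\Phi).
\end{align}
For the remaining terms we need, to first order,
\begin{align}
\delta\ell&=A-3\psi+e,\nonumber\\
V^0&=-6H+12HA+6\dot\psi-2\dot e-q^2B,\nonumber\\
V^i&=a^{-2}\partial_i(\dot B+4HB+2A-4\psi),\nonumber\\
\chr{0}{00}&=\dot A,\qquad\chr{0}{0i}=\partial_i(A+HB),\nonumber\\
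g^{ik}\chr{0}{kj}&=(H-2HA-\dot\psi)\delta^i_j+a^{-2}\partial_i\partial_j\sigma .
\end{align}
The identity $Q=G^\mu{}_\mu-\mathcal D_\alpha V^\alpha$, which underlies the equivalence of $f=-Q/G$ with General Relativity \cite{coincident}, then gives
\begin{equation}
\label{eq:dQ}
\delta Q=-12H\chi-Hq^2(4\sigma+3B),
\end{equation}
and Eq.~(\ref{eq:Pcoincident}) gives
\begin{align}
\delta X^0{}_0&=-\tfrac12\dot Mq^2B,\nonumber\\
\delta X^0{}_i&=\tfrac12\partial_i\left[H\delta M-\dot M(A+3\psi-e)\right],\nonumber\\
\delta X^i{}_j&=\dot M\left(2HA+2\chi+q^2\sigma+\tfrac12q^2B\right)\delta^i_j\nonumber\\
&\quad-2H\,\delta\dot M\,\delta^i_j+\dot Ma^{-2}\partial_i\partial_j\sigma .
\end{align}

It is convenient to define
\begin{equation}
\label{eq:YZ}
\begin{aligned}
Y&=3H\delta M+\dot M(A+3\psi-e),\\
Z&=M\chi-H\delta M .
\end{aligned}
\end{equation}
The $00$ and $0i$ components of Eq.~(\ref{eq:field}), and the $\partial_i\partial_j$ and $\delta^i_j$ parts of its spatial components, are then
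\begin{align}
\delta C&=-\tfrac12q^2\left[4M\psi-(3HM+\dot M)B\right],\label{eq:p1}\\
\cW v&=-2Z-\tfrac12Y,\label{eq:p2}\\
\dot M\sigma&=M(\Psi-\Phi),\label{eq:p3}\\
2\dot Z+6HZ&=\delta\cP+\tfrac12M\delta Q+\cW A-\tfrac12\dot Mq^2B.\label{eq:p4}
\end{align}
We used Eq.~(\ref{eq:dQ}) in the first of these, and Eqs.~(\ref{eq:friedmann}) and (\ref{eq:p3}) in the last. Finally, we substitute
\begin{align}
\delta\fg^{00}&=a^3(A+3\psi-e),\qquad\delta\fg^{0i}=a\,\partial_iB,\nonumber\\
\delta\fg^{ij}&=a\left[(A-\psi+e)\delta_{ij}-2\partial_i\partial_jE\right]
\end{align}
in Eq.~(\ref{eq:connection2}). Its time and space components become
\begin{align}
\frac{d}{dt}(a\dot MB)&=a\left[H\delta M-\dot M(A-\psi-e)\right],\label{eq:p5}\\
\frac{d}{dt}(a^3Y)&=a^3\dot Mq^2B .\label{eq:p6}
\end{align}
As a check, Eqs.~(\ref{eq:p2}), (\ref{eq:p4}) and (\ref{eq:p6}) combine into
\begin{equation}
a^{-3}\frac{d}{dt}(a^3\cW v)+\cW A+\delta\cP+\tfrac12M\delta Q=0,
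\end{equation}
which is the Euler equation required by the Bianchi identity.

\subsection{The space of solutions}
\label{sec:solutions}

Near a regular solution we can use $(Q,C)$ as coordinates, and the background curve is $C=0$. Any function $U(Q,\rho)$ therefore has the perturbation
\begin{equation}
\label{eq:dU}
\delta U=\frac{\dot U}{\dot Q}\,\delta Q+\frac{U_\rho}{C_\rho}\,\delta C .
\end{equation}
Thus $\delta C$ measures the departure from the background curve.

The six variables $(\psi,e,\sigma,B,Y,Z)$ determine all the others algebraically. First, Eq.~(\ref{eq:p1}) gives $\delta C$. Next, we insert $M\chi=Z+H\delta M$ in Eq.~(\ref{eq:dQ}) and use Eqs.~(\ref{eq:dU}) and (\ref{eq:friedmann}) to get
\begin{equation}
\frac{\cW}{2\dot H}\delta Q=12HZ+12H^2\frac{M_\rho}{C_\rho}\delta C+MHq^2(4\sigma+3B).
\end{equation}
This fixes $\delta Q$, and hence $\delta\rho$, $\delta M$, $\delta\cP$ and $\chi$. The definition of $Y$ then gives $A$, because $\dot M\neq0$, and Eq.~(\ref{eq:p2}) gives $v$.

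The relations not yet used are $\dot\psi=\chi-HA$, $\dot e=-q^2(\sigma+B)$, and Eqs.~(\ref{eq:p3}), (\ref{eq:p4}), (\ref{eq:p5}) and (\ref{eq:p6}). They give the time derivatives of $\psi$, $e$, $\sigma$, $Z$, $B$ and $Y$, respectively. The solutions therefore form a six-dimensional vector space, and the six variables can be chosen freely at any one time.

We will also need the following fact: at any time $t_1$, the two conditions $\delta C=0$ and $\delta\dot C=0$ are linearly independent. The first is nontrivial because $M\neq0$. Now choose $\psi=B=\sigma=Z=0$ at $t_1$. Then $\delta C=\delta Q=\delta M=\chi=0$ at that time, while $e$ and $A$ remain free. Since $\dot\psi=-HA$ and $\dot B=e-A$ there, Eq.~(\ref{eq:p1}) gives
\begin{equation}
\delta\dot C=-\tfrac12q^2\left[(\dot M-HM)A-(\dot M+3HM)e\right].
\end{equation}
The two expressions in parentheses differ by $4HM\neq0$, so they cannot both vanish, which proves the claim. In particular, the solutions with $\delta C=0$ throughout a time interval form a space of dimension at most four.

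\subsection{Comparison of two models}

Consider a regular solution of a model. We call a second model a \emph{linear twin} on this solution if it has a flat FLRW solution with the same $a(t)$ and the same tensor modes, and if it reproduces the functions $(\Phi,\Psi,v_N)$ of every scalar mode of the first model. We do not require the densities or the perturbations of the connection to agree.

Suppose that a linear twin exists. By Eq.~(\ref{eq:tensor}), $\hat M=\lambda M$ on the background, with a constant $\lambda>0$. Equations~(\ref{eq:field}), (\ref{eq:connection}) and (\ref{eq:invariant}) are unchanged if we divide $\hat M$, $\hat\cW$, $\hat\cP$ and $\hat\cJ$ by $\lambda$, and we do so. The backgrounds then have the same $Q$, $M$, $\cW$ and $\cP$, by Eq.~(\ref{eq:friedmann}).

Fix one wavenumber, and consider the vector space of pairs of modes, one from each model, with the same $(\Phi,\Psi,v_N)$. Let $\Delta$ denote the difference within a pair. Equation~(\ref{eq:p3}) gives $\Delta\sigma=0$. Equations~(\ref{eq:defs}) and (\ref{eq:observables}) then give
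\begin{equation}
\Delta A=\Delta\psi=\Delta\chi=\Delta v=0,\qquad q^2\Delta B=-\Delta\dot e .
\end{equation}
From Eq.~(\ref{eq:p2}) we get $H\Delta(\delta M)=-\dot M\Delta e$, and therefore $\Delta Y=-4\dot M\Delta e$. Equation~(\ref{eq:p6}) becomes
\begin{equation}
4\frac{d}{dt}\left(a^3\dot M\Delta e\right)=a^3\dot M\Delta\dot e ,
\end{equation}
whose solution is $\Delta e=c\,|a^3\dot M|^{-4/3}$ with $c$ a constant.

The condition $c=0$ is a single linear condition on the pairs. Since every mode of the first model belongs to some pair, those that belong to a pair with $c=0$ form a space $\mathcal S$ of dimension at least five. In such a pair, $A$, $B$, $\psi$, $e$ and $\delta M$ all agree. So do $\delta Q$, $\delta C$ and $\delta\cP$, by Eqs.~(\ref{eq:dQ}), (\ref{eq:p1}) and (\ref{eq:p4}), and so does $\delta\cW=\delta C+\delta(MQ)+\delta\cP$.

We now evaluate the two-forms of Eq.~(\ref{eq:invariant}) on the vectors $(\dot Q,\dot\rho)$ and $(\delta Q,\delta\rho)$. This gives a consistency relation that every mode must satisfy,
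\begin{align}
&\dot\cW(2\delta\cP+M\delta Q)-(2\dot\cP+M\dot Q)\,\delta\cW\nonumber\\
&\qquad=(\cW+\cJ)\left(\dot M\delta Q-\dot Q\,\delta M\right).\label{eq:consistency}
\end{align}
For a pair with $c=0$, the relations for the two models differ only in $\cJ$. Subtracting them and using Eq.~(\ref{eq:dU}) with $U=M$, we find
\begin{equation}
(\cJ-\hat\cJ)\,M_\rho\,\delta C=0
\end{equation}
for every mode in $\mathcal S$.

Since $\dim\mathcal S\geq5$, Sec.~\ref{sec:solutions} shows that every time interval contains an instant at which some mode of $\mathcal S$ has $\delta C\neq0$. By continuity, $(\cJ-\hat\cJ)M_\rho=0$ at all times. Using $M_\rho=2(1-3c_s^2)F_{QT}$ and undoing the division by $\lambda$, we conclude that
\begin{equation}
\label{eq:linearobstruction}
f_{QT}\left(\frac{\cJ}{M}-\frac{\hat\cJ}{\hat M}\right)=0
\end{equation}
along the solution.

For the converse, assume that Eq.~(\ref{eq:nondeg}) holds along the solution. If the two prescriptions are the same, the model is its own twin. If $\cJ=\hat\cJ=0$, Eq.~(\ref{eq:dictionary}) gives an exact twin on a thin strip around the background curve.

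It remains to treat the case in which $f_{QT}=0$ along the curve, though not necessarily elsewhere. Then $\dot\rho\neq0$ by Eq.~(\ref{eq:density}), so that $T$ parametrizes the curve just as $Q$ does. Define $F_1(Q)$ and $F_2(T)$ by requiring $F_1'=F_Q$, $F_2'=F_T$ and $F_1+F_2=F$ on the curve. Differentiating along the curve gives $F_1''=F_{QQ}$ and $F_2''=F_{TT}$. The background and linearized equations involve only derivatives of $F$ up to second order on the curve, so they are the same for $F$ and for $F_1+F_2$. The latter function has an exact twin by Result~1, and this is a linear twin of the original model. We have established the following.

\medskip
\noindent\textbf{Result 3.} \emph{On a regular solution, every linear twin satisfies Eq.~(\ref{eq:linearobstruction}), whatever its function $\hat f$ and its admissible equation of state. If Eq.~(\ref{eq:nondeg}) holds along the solution for a given prescription, that prescription contains a linear twin if and only if $\cJ$ and $\hat\cJ$ have the same sign (negative, zero or positive) or $f_{QT}$ vanishes along the whole solution.}
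\medskip

The hypothesis on $\dot M$ cannot be dropped. If $\dot M\equiv0$ and $f_{QT}\neq0$ along the solution, Eq.~(\ref{eq:p5}) gives $\delta M=0$, and hence $\delta\rho=\dot\rho\,\delta Q/\dot Q$. Every mode then stays on the background curve, and the model (\ref{eq:backgroundtwin}) reproduces it in any prescription.

\section{Specific cosmological models}
\label{sec:models}

We first consider the three models of \cite{najera}. As in the fits performed there, we take dust and neglect radiation. We write $F_1=-(Q+2\Lambda)/(16\pi G)$, and we denote their coupling constant by $\alpha$ to distinguish it from the scale factor. In the next three subsections, unhatted quantities refer to $\Lm=p$ and hatted ones to $\Lm=-\rho$.

\subsection{The linear model $F=F_1+\alpha T$}

Equation~(\ref{eq:WP}) gives
\begin{equation}
\begin{aligned}
\cW&=(1+2\alpha)\rho,\qquad&\cP&=F_1-\alpha\rho,\\
\hat\cW&=(1+2\hat\alpha)\hat\rho,&\hat\cP&=F_1+\hat\alpha\hat\rho .
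\end{aligned}
\end{equation}
For $\alpha>-1/4$, the two models are exact twins under
\begin{equation}
\label{eq:linearmap}
\hat\alpha=-\frac{\alpha}{1+4\alpha},\qquad\hat\rho=(1+4\alpha)\rho .
\end{equation}
The Hubble factor fitted in \cite{najera} is $H^2=H_0^2[1-\Omega_M+\Omega_M(1+z)^\gamma]$, and the exponents for the two Lagrangians satisfy
\begin{equation}
\gamma=\frac{3(1+2\alpha)}{1+3\alpha}=\frac{3(1+2\hat\alpha)}{1+\hat\alpha}
\end{equation}
wherever these expressions and Eq.~(\ref{eq:linearmap}) are defined. The two $\chi^2$ functions thus coincide under this map, with the same $H_0$ and $\Omega_M$.

It follows that the difference between the reported values $\Omega_M=0.58\pm0.18$ and $\Omega_M=0.39^{+0.11}_{-0.30}$ can only come from the priors or from the sampling. For example, a uniform prior on $\alpha$ corresponds to a prior proportional to $(1+4\hat\alpha)^{-2}$ on $\hat\alpha$.

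\subsection{The quadratic model $F=F_1-\frac12\alpha T^2$}

Here $\cW=\rho+2\alpha\rho^2$ and $\cE=\rho+\frac52\alpha\rho^2-F_1$. With $d\hat x=-d\hat\rho/(2\hat\rho)$ and $\hat\cJ=\hat\rho$, Eqs.~(\ref{eq:ode}) and (\ref{eq:Fhat}) become
\begin{align}
\frac{d\hat\rho}{d\rho}&=\frac{2\hat\rho\,(1+5\alpha\rho)}{\hat\rho+\rho+2\alpha\rho^2},\\
\hat F&=F_1+\hat\rho-\rho-\tfrac52\alpha\rho^2 .
\end{align}
For $\alpha>0$, any positive initial value gives an exact twin for all $\rho>0$. Solving order by order at low density, we find
\begin{align}
\hat\rho&=\rho+\tfrac83\alpha\rho^2+\tfrac{16}{45}\alpha^2\rho^3+\dots,\\
\hat F&=F_1+\tfrac16\alpha\hat T^2+\tfrac8{15}\alpha^2\hat T^3+\dots
\end{align}
The twin has $\hat\alpha=-\alpha/3$ at leading order, but it is no longer quadratic. Comparing the two Lagrangians in the quadratic model is therefore the same as comparing two functions $f$ with one Lagrangian.

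\subsection{The logarithmic model $F=F_1+\alpha\ln(bT/T_0)$}

Both Lagrangians give $\cW=\rho-2\alpha$, and their effective pressures differ by the constant $2\alpha$. This constant term was noticed in \cite{najera}. It implies that the two models are exact twins, with the same $\rho$, $\alpha$ and $b$, when
\begin{equation}
\hat\Lambda=\Lambda-16\pi G\alpha .
\end{equation}
In the variables of \cite{najera}, this means that $\hat\Omega_M=\Omega_M/(1-2\alpha/\rho_0)$, where $\rho_0$ is the present density, while $H_0$ and $\Omega_\Lambda+\Omega_M$ are unchanged. The two fits again explore the same expansion histories, this time with different definitions of $\Omega_M$.

\subsection{The nonseparable model $F=F_1+\eta(Q)\,T$}

Take $p=w\rho$ and any of the three prescriptions with $\cJ=0$. Equation~(\ref{eq:J}) then implies $p-\theta h=T/\kappa$. In terms of $\varrho=(1+\kappa\eta)\rho$, we get
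\begin{align}
\cW&=(1+w)\varrho,\qquad\cP=F_1+w\varrho,\nonumber\\
M&=-2F_1'+2(1-3w)\varrho\,\frac{d}{dQ}\ln(1+\kappa\eta)^{1/\kappa}.
\end{align}
The Schutz, Brown and HHS models are thus exact twins whenever they have the same function $(1+\kappa\eta)^{1/\kappa}$.

Now take dust and $\eta=\epsilon Q$, in any prescription that admits dust. For $\epsilon=0$ we have the $\Lambda$CDM solution, on which $H>0$, $\dot H<0$, $\dot\rho<0$ and $C_\rho=1$. On a compact time interval, these quantities keep their signs for small $\epsilon\neq0$, and $\dot M=2\epsilon\dot\rho\neq0$. The solution is therefore regular, and $F_{QT}=\epsilon\neq0$. Its modes satisfy Eq.~(\ref{eq:consistency}) with
\begin{equation}
\cJ=\begin{cases}-\rho&\text{for }\Lm=p,\\ +\rho&\text{for }\Lm=-\rho,\\ 0&\text{for Brown and HHS}.\end{cases}
\end{equation}
By Result~2, each of these three cases can imitate the background and the tensor modes of the other two after a change of $f$. By Result~3, no change of $f$ allows it to imitate their scalar modes as well.

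\section{Conclusions}
\label{sec:conclusions}

We have determined which effects of the matter Lagrangian degeneracy in $f(Q,T)$ gravity survive a change of the function $f$ and of the density variable. The answer follows from the identity (\ref{eq:invariant}), in which the prescription appears only through $\cJ$. Under the nondegeneracy condition (\ref{eq:nondeg}), a separable model can be rewritten exactly in any of the five prescriptions. Nonseparable models fall into three classes: $\Lm=p$, $\Lm=-\rho$, and a third that contains the Schutz, Brown and HHS prescriptions.

This has two consequences for the discussion of the second variation of $\Lm$. First, the three corrected versions of the field equations disagree at fixed $f$, but they are related by the explicit transformation (\ref{eq:dictionary}). Second, when $f_{QT}\neq0$, neglecting the second variation cannot be compensated by any choice of $f$. In fact, any action of Brown's type with an energy function $\cE(Q,n)$ is an $f(Q,T)$ model, as one sees by taking dust with $\rho\propto n$ and $F=\rho-\cE$. No such action is therefore an exact twin of a conventional nonseparable model, or a linear twin on a regular solution.

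Our results also answer the question raised in \cite{najera} of whether observations can favor one Lagrangian. If $f$ is free, the expansion history and the tensor modes cannot do so. On a regular background, adding the gravitational potentials and the peculiar velocity makes it possible precisely when $f_{QT}$ is nonzero somewhere along the cosmic history.

These conclusions apply to a single barotropic fluid whose density is inferred gravitationally. An independent measurement of the density, or a second fluid coupled through $T$, could distinguish models that are twins in our sense. In addition, Result~3 is a statement about the linearized equations and not a forecast. Perturbations of $f(Q)$ gravity around these backgrounds are known to suffer from strong coupling \cite{gomes}, and the range of validity of the linear theory must be established before Eq.~(\ref{eq:consistency}) is applied to data. Result~1 does not rely on perturbation theory.

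\end{document}
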